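# The Identification Capacity Region of the $K$-Receiver Broadcast Channel Under the Average-Error Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies identification (ID) over a discrete memoryless broadcast channel with $K$ receivers, where the errors of each receiver are averaged over the messages of the others. Bracher and Lapidoth showed that two receivers compete only through the choice of input distribution. For three receivers they gave bounds that differ in general, and the problem has remained open. We characterize the capacity region for every $K$ and every channel by a regularized formula. The code uses auxiliary messages whose rates lie between a decoding threshold for each receiver and a resolvability threshold for each subset of receivers. The converse rests on a resolvability theorem that charges only for the part of the input that the receiver can almost decode. Two single-letter results follow. First, if every marginal channel has distinct rows, a maximal point of the known outer bound is achievable if and only if $\sum_k(R_{\max}-R_k)\le R_{\max}$. Second, we find the capacity region of every three-receiver erasure channel, and of every $K$-receiver erasure channel with two erasure probabilities. In general, neither the known inner bound nor the known outer bound is tight.

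**Index Terms:** Broadcast channel, identification, channel resolvability, auxiliary messages, capacity region.

## I. Introduction

In identification, a receiver picks one message and tests whether it was sent. Ahlswede and Dueck [1] showed that $n$ uses of a channel of Shannon capacity $C$ then support about $\exp(e^{nC})$ messages. Han and Verdú [2] derived the converse from *channel resolvability*: every output distribution can be approximated using about $e^{nC}$ input sequences, which limits the number of distinguishable outputs.

We consider the broadcast channel (BC) under the average-error criterion of Bracher and Lapidoth [3]. (The maximum-error criterion [4] poses a different problem, which is not treated here.) For $K=2$ receivers with marginal channels $W_k$, they proved that the ID capacity region is

$$\mathcal O=\bigcup_{P}\{R_{\mathcal K}:0\le R_k\le I(P,W_k),\ \forall k\}. \tag{1}$$

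For $K=3$, they showed that $\mathcal O$ is an outer bound and that the rates

$$R_k\le\min\Big\{I(P,W_k),\ \sum_{l\ne k}I(P,W_l)\Big\},\quad k=1,2,3, \tag{2}$$

are achievable. Their two-receiver scheme was later extended to compound channels [5] and quantum channels [6]. The latter work lists more than two receivers as an open challenge. To our knowledge, no channel was known for which $\mathcal O$ is not achievable.

Our starting point is the treatment of the $K$-user multiple access wiretap channel by Xu, Wong and Caire [7]. They give the users auxiliary messages whose rates are bounded above by decodability and bounded below, on every subset of users, by resolvability. We show that constraints of the same two kinds govern identification. The contributions are as follows.

- *Capacity region:* Theorem 2 characterizes the region for all $K$. The direct part adapts the auxiliary messages and the subset-wise variance computation of [7]. The general formula is regularized, and we do not claim a single-letter formula for arbitrary channels.

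- *Converse technique:* Theorem 1 shows that an ID code of rate $R$ must contain an almost decodable auxiliary message of rate $R$. This gives a single-letter outer bound that improves on $\mathcal O$ (Theorem 3).

- *Single-letter solutions:* Theorem 4 decides when $\mathcal O$ is the capacity region, for any $K$ and any channels with distinct rows. Theorem 5 solves two families of erasure channels, for which the region can lie strictly between (2) and (1).

Section II defines the problem and Section III states the results. Sections IV and V prove achievability and the converse. Section VI treats erasure channels and Section VII concludes. Technical proofs are in the appendices.

**Notations:** Logarithms are natural, $\mathcal K=\{1,\dots,K\}$, $U_{\mathcal S}=(U_k)_{k\in\mathcal S}$, and $[x]^+=\max(x,0)$. The output law of channel $W$ with input law $Q$ is $QW$. We write $\mathrm{TV}(P,P')=\frac12\|P-P'\|_1$ and denote information density by $i(U;Y)$. The total correlation is

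$$\mathrm{TC}(U_{\mathcal S})=\sum_{k\in\mathcal S}H(U_k)-H(U_{\mathcal S}).$$

## II. Channel Model and Problem Definition

The BC is memoryless, with finite input alphabet $\mathcal X$, finite output alphabets $\mathcal Y_k$, and marginal channels $W_k$, $k\in\mathcal K$. We assume that $K\ge2$ and that each $W_k$ has capacity $C_k>0$. An ID code of length $n$ consists of

- message sets $\{1,\dots,N_k\}$, $k\in\mathcal K$;
- a distribution $Q_{m_{\mathcal K}}$ on $\mathcal X^n$ for each message tuple;
- an acceptance set $\mathcal D_{k,m}\subseteq\mathcal Y_k^n$ for each receiver $k$ and each of its messages $m$.

Let $Q_{k,m}$ be the average of $Q_{m_{\mathcal K}}$ over all tuples with $m_k=m$. The code has error at most $\lambda$ if

$$Q_{k,m}W_k^n(\mathcal D_{k,m})\ge1-\lambda,\qquad Q_{k,m}W_k^n(\mathcal D_{k,m'})\le\lambda,\qquad\forall k,\ \forall m\ne m'.$$

**Definition 1.** A tuple of positive rates is achievable if, for every $\lambda>0$ and all large $n$, there is a code with error at most $\lambda$ and $\log\log N_k\ge nR_k$ for all $k$. The ID capacity region $\mathcal C$ is the closure of the set of achievable tuples. ◊

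## III. Main Results

### A. Auxiliary Results

Fix a distribution $P_{U_{\mathcal K}}$ on finite alphabets and put

$$\ell(u_{\mathcal K}^n)=P^n_{U_{\mathcal K}}(u^n_{\mathcal K})\Big/\prod_kP^n_{U_k}(u_k^n).$$

For each $k$, draw $L_k=\lceil e^{nR_k^{\rm a}}\rceil$ sequences from $P^n_{U_k}$, all independently. Let $\Omega$ be the average of $\ell$ over the $\prod_kL_k$ tuples of these sequences.

**Lemma 1.** *If $\sum_{k\in\mathcal S}R_k^{\rm a}>\mathrm{TC}(U_{\mathcal S})$ for every nonempty $\mathcal S\subseteq\mathcal K$, then $\mathbb E|\Omega-1|\to0$.*

***Proof:*** See Appendix A. The computation is that of [7, Appendix C], whose two-user form is due to [8]. □

The next theorem is the basis of the converse.

**Theorem 1.** *Let $W$ be a discrete memoryless channel, $R>0$, and $\delta,\epsilon\in(0,1)$. For all large $n$ there is a set $\mathcal F_n$ of at most $\exp(e^{n(R+\delta)})$ distributions on $\mathcal Y^n$ with the following property. Every input $X^n\sim Q$ admits a finite random variable $U$, with $U-X^n-Y^n$, such that*

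$$I(U;X^n|Y^n)\le n\delta,\qquad\min_{\hat P\in\mathcal F_n}\mathrm{TV}(QW^n,\hat P)\le\Pr\{i(U;Y^n)>nR\}+\epsilon. \tag{3}$$

***Proof:*** See Appendix B. □

**Remark 1.** With $U=X^n$, the second inequality in (3) is classical resolvability [2]. The point is that it can hold together with the first, which says that the receiver learns almost everything about $U$ that the input reveals. The set $\mathcal F_n$ does not depend on $Q$. ◊

### B. Capacity Region

**Theorem 2.** *A nonnegative tuple $R_{\mathcal K}$ belongs to $\mathcal C$ if and only if, for every $\delta>0$, there are $n$ and finite random variables $U_{\mathcal K}-X^n-Y^n_{\mathcal K}$ with*

$$\begin{cases}I(U_k;Y_k^n)\ge n(R_k-\delta),&\forall k\in\mathcal K,\\[2pt]\mathrm{TC}(U_{\mathcal S})\le\sum_{k\in\mathcal S}I(U_k;Y_k^n)+n\delta,&\forall\mathcal S\subseteq\mathcal K.\end{cases} \tag{4}$$

***Proof:*** See Sections IV and V. □

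In particular, $\mathcal C$ is closed under lowering rates. Concatenating independent blocks shows that it is convex.

We next extract explicit bounds. Divide the time axis $[0,1]$ into finitely many intervals, on each of which an input distribution $P_t$ and a rate $r(t)\ge0$ are constant. Let receiver $k$ be active on a union $A_k$ of these intervals, and set

$$R_k=\int_{A_k}\min\{r(t),I(P_t,W_k)\}\,dt,\qquad d_k=\int_{A_k}r(t)\,dt-R_k.$$

**Lemma 2.** *This tuple $R_{\mathcal K}$ belongs to $\mathcal C$ if*

$$\sum_{k\in\mathcal S}d_k\le\int_{\bigcup_{k\in\mathcal S}A_k}r(t)\,dt,\qquad\forall\mathcal S\subseteq\mathcal K. \tag{5}$$

***Proof:*** See Appendix E. □

**Theorem 3.** *If $R_{\mathcal K}\in\mathcal C$, there are a distribution $P_X$ and test channels $P_{U_{kj}|X}$, $k\ne j$, with $|\mathcal U_{kj}|\le|\mathcal X|+1$, such that $R_k\le I(U_{kj};Y_k)$ and*

$$\sum_{k\ne j}\big[R_j-I(U_{kj};Y_k)-I(X;Y_j|U_{kj})\big]^+\le R_j,\qquad\forall j\in\mathcal K. \tag{6}$$

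***Proof:*** See Appendix E. □

Call a point of $\mathcal O$ *maximal* if no other point of $\mathcal O$ dominates it coordinatewise.

**Theorem 4.** *Suppose that $W_k(\cdot|x)\ne W_k(\cdot|x')$ for all $k$ and all $x\ne x'$. A maximal point $R_{\mathcal K}$ of $\mathcal O$ belongs to $\mathcal C$ if and only if*

$$\sum_{k\in\mathcal K}(R_{\max}-R_k)\le R_{\max},\qquad R_{\max}=\max_kR_k. \tag{7}$$

*Hence $\mathcal C=\mathcal O$ if and only if every maximal point satisfies (7).*

***Proof:*** A maximal point has $R_k=I(P,W_k)$ for some $P$. If (7) holds, apply Lemma 2 with $P_t=P$, $r(t)=R_{\max}$ and $A_k=[0,1]$.

Conversely, let the point lie in $\mathcal C$. Theorem 3 gives $R_k\le I(U_{kj};Y_k)\le I(X;Y_k)$, and maximality forces equality. Thus $I(X;Y_k|U_{kj})=0$. Since the rows of $W_k$ are distinct, $U_{kj}$ determines $X$, so $I(X;Y_j|U_{kj})=0$. Now (6), for a receiver $j$ of largest rate, is (7). □

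**Remark 2.** Condition (7) always holds for $K=2$, in agreement with [3]. For $K=3$, it shows that the second constraint in (2) is necessary at maximal points. For example, three binary symmetric receivers with $C_1\le C_2\le C_3$ can all identify at capacity if and only if $C_3\le C_1+C_2$. ◊

## IV. Achievability Proof

Suppose that (4) holds. By repeating the block, we may take $n$ large. Append $K$ independent segments of length $\lceil2n\delta/\min_kC_k\rceil$. In segment $k$, use i.i.d. inputs that achieve $C_k$, and adjoin these inputs to $U_k$. No total correlation changes, each $I(U_k;Y_k^n)$ grows by at least $2n\delta$, and the length grows by a factor $1+O(\delta)$.

Treat the enlarged block as one letter. It then suffices to achieve all rates $0<R_k<I(U_k;Y_k)$ when $\mathrm{TC}(U_{\mathcal S})<\sum_{k\in\mathcal S}I(U_k;Y_k)$ for all nonempty $\mathcal S$. In that case there are auxiliary rates with

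$$\begin{cases}R_k<R_k^{\rm a}<I(U_k;Y_k),&\forall k,\\ \sum_{k\in\mathcal S}R_k^{\rm a}>\mathrm{TC}(U_{\mathcal S}),&\forall\mathcal S\ne\emptyset.\end{cases}$$

### A. Coding Scheme

**Codebook generation.** Let $N_k=\lceil\exp(e^{nR_k})\rceil$. For each $k$ and each of $2N_k$ messages $m$, independently draw codewords $u_k(m,j)\sim P^n_{U_k}$, $j\le L_k$. The index $j$ is the auxiliary message.

**Encoding.** For a tuple $m_{\mathcal K}$, write $u(j_{\mathcal K})=(u_k(m_k,j_k))_k$ and define

$$\tilde Q_{m_{\mathcal K}}=\frac1{\prod_kL_k}\sum_{j_{\mathcal K}}\ell(u(j_{\mathcal K}))\,P^n_{X|U_{\mathcal K}}(\cdot|u(j_{\mathcal K})).$$

Let $Q_{m_{\mathcal K}}$ be its normalization, chosen arbitrarily if the mass is zero. This is a likelihood-weighted form of Marton's encoder [9], [10].

**Identification.** Fix $\gamma_k\in(R_k^{\rm a},I(U_k;Y_k))$ and let

$$\mathcal D_{k,m}=\{y:P^n_{Y_k|U_k}(y|u_k(m,j))>e^{n\gamma_k}P^n_{Y_k}(y)\text{ for some }j\}.$$

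### B. Analysis of the Probability of Error

Given the codebook of message $m$ of receiver $k$, the mean of $\tilde Q_{m_{\mathcal K}}$ for any tuple with $m_k=m$ is

$$Q^*_{k,m}=\frac1{L_k}\sum_jP^n_{X|U_k}(\cdot|u_k(m,j)).$$

Each $\tilde Q_{m_{\mathcal K}}(x)$ is at most $e^{O(n)}$. Two such tuples that differ in every coordinate $l\ne k$ give conditionally independent measures. The average of $\tilde Q_{m_{\mathcal K}}$ over the other messages is therefore at expected $\ell_1$ distance at most $e^{O(n)}(\min_lN_l)^{-1/2}\to0$ from $Q^*_{k,m}$.

Moreover, $\|Q_{m_{\mathcal K}}-\tilde Q_{m_{\mathcal K}}\|_1$ is distributed as $|\Omega-1|$. By Lemma 1 and the law of large numbers,

$$e_{k,m}=\|Q_{k,m}-Q^*_{k,m}\|_1+Q^*_{k,m}W_k^n(\mathcal D^c_{k,m})$$

has mean tending to zero.

Fix $\eta>0$ and $m'\ne m$. Given the codebook of $m'$, the quantity $Q^*_{k,m}W_k^n(\mathcal D_{k,m'})$ is an average of $L_k$ independent variables in $[0,1]$. Their mean is $P^n_{Y_k}(\mathcal D_{k,m'})\le L_ke^{-n\gamma_k}\to0$. By Hoeffding's inequality, for large $n$ the average exceeds $2\eta$ with probability at most $e^{-2L_k\eta^2}=o(N_k^{-2})$.

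Hence some realization has all these averages at most $2\eta$, and has $e_{k,m}\le\eta$ for $N_k$ messages of each receiver. Keep only those messages. This multiplies each averaged error by at most $2^{K-1}$, so the resulting code has error at most $3\cdot2^{K-1}\eta$. □

## V. Converse Proof

The condition in Theorem 2 defines a closed set, so we consider an achievable positive tuple. Fix $0<\delta<\min\{1,\min_kR_k/3\}$, and put $p_k=\delta/(4R_k)$ and $t_k=\lceil2/p_k\rceil$. Take a long code with error $\lambda<\min_kt_k^{-2}$.

Apply Theorem 1 to $W_k$ with $R=R_k-2\delta$ and $\epsilon=p_k$. It attaches a variable $U$ to each input $Q_{k,m}$. Call $m$ *poor* if $I(U;Y_k^n)\le n(R_k-3\delta)$.

Since $\mathbb E[i(U;Y_k^n)]^+\le I(U;Y_k^n)+1$, Markov's inequality gives $\Pr\{i(U;Y_k^n)>nR\}\le1-2p_k$ for a poor message and large $n$. The output law of that message is thus within total variation $1-p_k$ of some $\hat P\in\mathcal F_n$.

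Suppose that $t_k$ poor messages share one $\hat P$. From each of their acceptance sets, remove the other $t_k-1$. The resulting sets are disjoint, and each has $\hat P$-probability at least $p_k-t_k\lambda$. These probabilities add up to more than one, a contradiction. So the fraction of poor messages is at most $t_k|\mathcal F_n|/N_k\to0$.

Now draw independent uniform messages $M_{\mathcal K}$ and $X^n\sim Q_{M_{\mathcal K}}$. Given these, draw the $U_k$ independently, each from the test channel attached to $Q_{k,M_k}$. Put $\tilde U_k=(M_k,U_k)$. For large $n$,

$$I(\tilde U_k;Y_k^n)\ge I(U_k;Y_k^n|M_k)\ge n(R_k-4\delta).$$

Independence of the messages and (3) give

$$\begin{aligned}\mathrm{TC}(\tilde U_{\mathcal S})&=\sum_{k\in\mathcal S}H(U_k|M_k)-H(U_{\mathcal S}|M_{\mathcal S})\\&\le\sum_{k\in\mathcal S}H(U_k|M_k)-H(U_{\mathcal S}|M_{\mathcal S},X^n)\\&=\sum_{k\in\mathcal S}I(U_k;X^n|M_k)\le\sum_{k\in\mathcal S}I(\tilde U_k;Y_k^n)+Kn\delta.\end{aligned}$$

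Since $\delta$ is arbitrary, this proves the converse. □

## VI. Erasure Broadcast Channels

Let receiver $k$ observe $X$ with probability $p_k$ and an erasure otherwise, where $0<p_1\le\dots\le p_K$. In this section, rates are in units of $\log|\mathcal X|$.

**Theorem 5.** *(a) For $K=3$, the region $\mathcal C$ is given by $0\le R_k\le p_k$ and*

$$\Big(\frac{p_3}{p_1}-1\Big)R_1+\Big(\frac{p_3}{p_2}-1\Big)R_2+R_3\le2p_3. \tag{8}$$

*(b) Let $p_1=\dots=p_J=p<q=p_{J+1}=\dots=p_K$, and write $R=\max_{j>J}R_j$. The region $\mathcal C$ is given by $0\le R_k\le p_k$ and*

$$\sum_{k\le J}\Big[R-q+\Big(\frac qp-1\Big)R_k\Big]^+\le R. \tag{9}$$

***Proof:*** If $p_k\le p_j$ and $R_k\le I(U;Y_k)=p_kI(U;X)$, then

$$I(U;Y_k)+I(X;Y_j|U)\le p_j-(p_j-p_k)I(U;X)\le p_j-(p_j/p_k-1)R_k.$$

Both converses now follow from Theorem 3.

(a) If $p_3\le p_1+p_2$, Theorem 4 gives the whole box. Otherwise (8) removes only the top vertex of the box and creates three new vertices, which dominate all the others. By convexity it suffices to achieve these three, for which we use Lemma 2 with uniform inputs.

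- For $(p_1,p_2,p_1+p_2)$, take $r=p_1+p_2$ and all $A_k=[0,1]$. Then $(d_1,d_2,d_3)=(p_2,p_1,0)$.
- For $(ap_1,p_2,p_3)$ with $a=p_2/(p_3-p_1)$, take $r=p_3$, $A_1=[0,a]$ and $A_2=A_3=[0,1]$. Then $(d_1,d_2,d_3)=(p_2,p_3-p_2,0)$.
- For the third vertex, exchange receivers 1 and 2 in the previous choice.

In each case (5) holds.

(b) If $R\le p$, take $r=p$ and all $A_k=[0,1]$. Otherwise write $R=hq+(1-h)p$, and take $r=q$ on $[0,h]$ and $r=p$ on $(h,1]$. Receivers $j>J$ are always active, so they obtain rate $R$ with $d_j=0$.

For $k\le J$, let $A_k=(h,1]\cup B_k$, where $B_k\subseteq[0,h]$ has length $[R_k/p-1+h]^+$. This gives rate at least $R_k$, and $d_k=(q-p)|B_k|$ is the $k$th term in (9).

Choose $x_k\in[0,d_k]$ with $\sum_kx_k=\min\{hq,\sum_kd_k\}$. Place the $B_k$ so that they contain disjoint intervals of lengths $x_k/q$. By (9), $\sum_k(d_k-x_k)\le(1-h)p$. For nonempty $\mathcal S$, the right side of (5) is therefore at least $(1-h)p+\sum_{k\in\mathcal S}x_k\ge\sum_{k\in\mathcal S}d_k$. □

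For $(p_1,p_2,p_3)=(\frac14,\frac14,1)$, inequality (8) reads $3R_1+3R_2+R_3\le2$. The point $(\frac14,\frac14,1)$ lies in $\mathcal O$ but not in $\mathcal C$. The point $(\frac1{12},\frac14,1)$ lies in $\mathcal C$, whereas (2) allows only $R_3\le\frac12$. Thus both earlier bounds are loose for this channel.

## VII. Conclusions

We characterized the average-error ID capacity region of the $K$-receiver BC. Each receiver needs a decodable auxiliary message, and these messages must have enough total rate to pay for their mutual dependence. This requirement costs nothing for two receivers and can reduce the region for three or more. A single-letter formula for arbitrary channels, and the region for nonvanishing errors, remain open.

## Appendix A: Proof of Lemma 1

Let $\ell_{\mathcal S}$ be the analogue of $\ell$ for $U_{\mathcal S}$. Fix a small $\eta>0$. Let $\hat\ell=\ell$ when $\ell_{\mathcal S}\le e^{n(\mathrm{TC}(U_{\mathcal S})+\eta)}$ for all $\mathcal S$, and let $\hat\ell=0$ otherwise. Write $\hat\Omega\le\Omega$ for the corresponding average. We have $\mathbb E\Omega=1$, and $\mathbb E\hat\Omega\to1$ by the law of large numbers.

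Classify pairs of index tuples by the set $\mathcal S$ on which they agree. Pairs with $\mathcal S=\emptyset$ give independent terms. Pairs with a given $\mathcal S\ne\emptyset$ form a fraction at most $\prod_{k\in\mathcal S}L_k^{-1}$. Averaging over the unshared codewords of the second tuple bounds their covariance by $\mathbb E[\hat\ell\,\ell_{\mathcal S}]$. Hence

$$\mathrm{Var}(\hat\Omega)\le\sum_{\mathcal S\ne\emptyset}\exp\Big\{n\Big(\mathrm{TC}(U_{\mathcal S})+\eta-\sum_{k\in\mathcal S}R_k^{\rm a}\Big)\Big\}\to0.\qquad\square$$

## Appendix B: Proof of Theorem 1

In Appendices B–D, $X,Y,Z$ denote vectors of length $n$. We may assume that $|\mathcal X|\ge2$. Put $\alpha=\delta/(2\log|\mathcal X|)$ and $\theta=1-\alpha$.

Define a slightly better channel $W_+$ with output alphabet $\mathcal Z=\mathcal X\sqcup\mathcal Y$. With probability $\alpha$ it reveals the input symbol, and otherwise it acts as $W$. Then $W=W_+\Gamma$, where $\Gamma$ applies $W$ to symbols of $\mathcal X$ and fixes symbols of $\mathcal Y$. We realize the channel as $X-Z-Y$. The flags $F_j=1\{Z_j\in\mathcal X\}$ are i.i.d. and independent of $(X,Y)$.

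Call a distribution $\mu$ on $\mathcal X^n$ *contracting* if

$$D(\nu W_+^n\|\mu W_+^n)\le\theta D(\nu\|\mu),\qquad\forall\nu\ll\mu. \tag{10}$$

By data processing, (10) then also holds with $W$ in place of $W_+$.

Let $\bar d(P,P')$ be the least expected fraction of differing coordinates over all couplings. For $t\le\frac12$, let $\phi(t)=h_{\rm b}(t)+t\log|\mathcal Z|$, where $h_{\rm b}$ is the binary entropy.

**Lemma 3.** *For each $\eta>0$, the set $\{\mu W_+^n:\mu\text{ contracting}\}$ is covered by $\exp(n^{O(1)})$ balls of $\bar d$-radius $\eta$.*

**Lemma 4.** *For each $\zeta>0$ there is $c>0$ such that the following holds for all large $n$. If $\mu$ is contracting and $P=\mu W_+^n$, then $\{(fP)\Gamma^n:0\le f\le1\}$ is covered by $\exp(e^{\zeta n})$ balls of $\ell_1$-radius $e^{-cn}$.*

These lemmas are proved in Appendices C and D.

### A. Decomposition Into Contracting Inputs

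This step uses the tangent description of strong data processing [11]. A related decomposition into concentrated measures appears in [12].

Choose a finite $U$ that maximizes $I(U;Z)-\theta I(U;X)$. A maximizer exists by Carathéodory's theorem. Every $\mu=P_{X|U=u}$ is contracting. Indeed, suppose that $\nu$ violates (10), and split $\mu=t\nu+(1-t)\nu_t$. For small $t$ this increases the objective by

$$P_U(u)\,t\,\big[D(\nu W_+^n\|\mu W_+^n)-\theta D(\nu\|\mu)\big]+O(t^2)>0.$$

The maximum is nonnegative, so $I(U;X|Z)\le\alpha n\log|\mathcal X|$. Also, $I(U;Z|Y)\le I(X;Z|Y,F)\le\alpha n\log|\mathcal X|$. Adding the two gives $I(U;X|Y)\le n\delta$.

### B. Covering the Outputs of Contracting Inputs

We claim that, for every $\zeta>0$ and all large $n$, there are at most $\exp(e^{\zeta n})$ distributions such that every $\mu W^n$ with $\mu$ contracting is within $\ell_1$ distance $\epsilon$ of one of them.

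Take $c$ from Lemma 4 for $\zeta/2$, and take $\gamma>0$ with $\phi(\gamma)\le\min\{c/2,\zeta/4\}$. By Lemma 3, the laws $\mu W_+^n$ fall into $\exp(n^{O(1)})$ classes of $\bar d$-diameter at most $\epsilon\gamma/4$. Fix a member $P_0$ of each class. Any other member can be coupled with $Z_0\sim P_0$ so that, except with probability $\epsilon/4$, its sample arises from $Z_0$ by overwriting at most $\gamma n$ coordinates.

There are at most $e^{n\phi(\gamma)}$ overwriting patterns $s$, each specifying the changed positions and their new symbols. Let $f_s(z_0)$ be the probability of pattern $s$ given $Z_0=z_0$. Up to a measure of mass at most $\epsilon/4$,

$$\mu W^n=\sum_s\big((f_sP_0)\Gamma^n\big)\Delta_s,$$

where the kernel $\Delta_s$ redraws the changed positions by applying $\Gamma$ to the new symbols.

Approximate each $(f_sP_0)\Gamma^n$ by Lemma 4. The total error is at most $\epsilon/4+e^{-cn/2}\le\epsilon/2$, and there are at most $\exp(n^{O(1)}+e^{3\zeta n/4})$ approximants. Replacing each approximant that is used by one output law it approximates proves the claim.

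### C. Sampling the Auxiliary Variable

Let $P_u=P_{Y|U=u}$ and $P'_u(y)=P_u(y)1\{i(u;y)\le nR\}$. Draw $L=\lceil e^{n(R+\delta/2)}\rceil$ independent copies $U_l$ of $U$. Since $\mathbb E[P'_U(y)^2]\le e^{nR}P_Y(y)^2$,

$$\mathbb E\Big\|\frac1L\sum_lP'_{U_l}-\mathbb EP'_U\Big\|_1\le e^{-n\delta/4}.$$

Using $\mathrm{TV}(P,P')=\sum_y[P(y)-P'(y)]^+$, we see that some realization satisfies

$$\mathrm{TV}\Big(QW^n,\frac1L\sum_lP_{u_l}\Big)\le\Pr\{i(U;Y)>nR\}+e^{-n\delta/4}.$$

Replace each $P_{u_l}$ by its approximation from the claim, with $\zeta=\delta/4$. This costs at most $\epsilon/2$ in total variation. Let $\mathcal F_n$ consist of all averages of $L$ such approximations. Then $\log|\mathcal F_n|\le Le^{n\delta/4}\le e^{n(R+\delta)}$. □

## Appendix C: Proof of Lemma 3

We show that $P=\mu W_+^n$ is close to the law of a rounded bounded-degree polynomial in Gaussian variables. Below, $G$ denotes a fresh standard Gaussian vector in $\mathbb R^n$, $h$ is differential entropy, $J$ is Fisher information, and $\|V\|=(\mathbb E|V|^2)^{1/2}$.

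### A. Tools

We use the following known facts.

1. If $P'$ is a product measure, then $\bar d(\nu,P')\le\sqrt{D(\nu\|P')/(2n)}$ [13].
2. If the law of $V'$ is below that of $V$ in convex order, they can be coupled so that $\mathbb E[V|V']=V'$ [14].
3. If nonnegative measurable functions satisfy $f_0(z)^2\ge f_1(z-w)f_2(z+w)$ for almost all $(z,w)$, then $(\int f_0)^2\ge\int f_1\int f_2$ [15].
4. Let $\nu$ be $m$-strongly log-concave with $m\ge1$. The optimal quadratic transport map from $G$ to $\nu$ is the gradient of a convex function and is 1-Lipschitz [16]. The quadratic Wasserstein distance satisfies $\mathsf W_2(\nu',\nu)^2\le m^{-2}\mathbb E_{\nu'}|\nabla\log(d\nu'/d\nu)|^2$ [17].
5. A finite mixture of real Gaussians of equal variance satisfies a log-Sobolev inequality with some constant $c>0$ [18], and such inequalities tensorize. If $\nu$ has constant $c$, adding $\sqrt\tau G$ to both arguments multiplies $D(\cdot\|\nu)$ by at most $1/(1+c\tau)$ [19].
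6. For $B$ with finite second moment, $t\mapsto h(B+\sqrt tG)$ is concave, with derivative $J(B+\sqrt tG)/2\le n/(2t)$. These are the standard de Bruijn and Stam relations.

If $A=B+\sqrt tG$ has density $p_A$, then $\log p_A(a)+|a|^2/(2t)$ is convex. Since $h(A')\le-\mathbb E\log p_A(A')$, every jointly distributed $A'$ with finite second moment satisfies

$$h(A')-h(A)\le\mathbb E\langle\nabla\log p_A(A),A-A'\rangle+\frac{\|A-A'\|^2}{2t}. \tag{11}$$

We also need the inequality

$$\bar d(\nu,P)\le\frac1{1-\sqrt\theta}\sqrt{\frac{D(\nu\|P)}{2n}}. \tag{12}$$

To prove it, let $\pi(x,z)=\nu(z)P_{X|Z}(x|z)$. Then

$$D(\nu\|P)=D(\pi_X\|\mu)+D(\pi_{Z|X}\|W_+^n|\pi_X).$$

By Fact 1, $\nu_1=\pi_XW_+^n$ is within $\sqrt{D(\nu\|P)/(2n)}$ of $\nu$ in $\bar d$. By (10), $D(\nu_1\|P)\le\theta D(\nu\|P)$. Iterating and summing the distances gives (12).

### B. Regularization

Identify $\mathcal Z$ with $\{1,\dots,|\mathcal Z|\}$. Fix $\sigma,\omega\in(0,1)$ and put $V=Z+\sigma G$, where $Z\sim P$. We construct $V'$ and $\tau\le\sigma^2/4$, with $\tau$ in a finite set depending only on $\sigma$ and $\omega$, such that

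$$\|V-V'\|\le\omega\tau\sqrt n,\qquad h(V')\ge h(V),\qquad p_{V'}(v)e^{-|v|^2/(4\tau)}\text{ is log-concave}. \tag{13}$$

The construction is a multiscale variant of log-concave projection [20].

Let $k=\lceil128/(\sigma\omega)^2\rceil$, $\Lambda_j=2^{k+1-j}/\sigma^2$ and $V_0=V$. For $j=1,\dots,k$, let $V_j$ maximize $h(\cdot)+\frac{\Lambda_j}2\|\cdot\|^2$ over the laws below that of $V_{j-1}$ in convex order. This set of laws is weakly compact and has uniformly integrable second moments. The objective is upper semicontinuous on it, so a maximizer exists.

Let $p$ be its density and $q(v)=p(v)e^{-\Lambda_j|v|^2/2}$. We claim that $q(z)^2\ge q(z-w)q(z+w)$ almost everywhere. Otherwise there are $w\ne0$, $b>0$, and a set $B$ of positive measure and diameter less than $|w|$, on which $b\le p(z\pm w)\le1/b$ and

$$\log p(z-w)+\log p(z+w)-2\log p(z)\ge\Lambda_j|w|^2+b.$$

For small $t>0$, the density $p+t(2\cdot1_B-1_{B-w}-1_{B+w})$ is below $p$ in convex order. The right derivative of its objective at $t=0$ is at least $b\,\mathrm{vol}(B)>0$, a contradiction.

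By Fact 3, every Gaussian smoothing of $q$ is log-concave. Letting the smoothing vanish shows that $q$ has a log-concave version.

Use Fact 2 to realize $V_k,\dots,V_0$ as a Markov martingale. The increments $\xi_j=V_{j-1}-V_j$ are orthogonal. Put $s_j=\|\xi_j\|$ and $b_j=\mathbb E\langle\nabla\log p_V(V),\xi_j\rangle/s_j$, with $b_j=0$ if $s_j=0$. Bessel's inequality gives $\sum_jb_j^2\le n/\sigma^2$.

Optimality gives $h(V_i)-h(V_{i-1})\ge\Lambda_is_i^2/2$. Together with (11), this yields

$$\frac12\sum_{i\le j}\Lambda_is_i^2\le h(V_j)-h(V)\le\sum_{i\le j}b_is_i+\frac1{2\sigma^2}\sum_{i\le j}s_i^2.$$

Since $\Lambda_i\ge2/\sigma^2$, Cauchy–Schwarz gives $\sum_{i\le j}\Lambda_is_i^2\le16\sum_{i\le j}b_i^2/\Lambda_i$. Therefore

$$\sum_{j=1}^k\Lambda_j^2\|V-V_j\|^2\le16\sum_{j=1}^k\sum_{i\le j}2^{i-j}b_i^2\le\frac{32n}{\sigma^2}.$$

Choose the index $j$ of the smallest term on the left. Then $V'=V_j$ and $\tau=1/(2\Lambda_j)$ satisfy (13), and $\|V'\|\le\|V\|$.

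### C. A Nearly Independent Starting Point

Consider the reversible chain that adds $\sqrt\tau G$ to $V'$ and then resamples $V'$ from its posterior. This is the proximal sampler of [21].

Let $a_t$ be the mutual information between stationary states $t$ steps apart. It is nonincreasing, and $a_1\le(|\mathcal Z|^2+1)n/(2\tau)$. Hence some $t\ge1$, bounded independently of $n$ and $\mu$, has $a_t-a_{t+1}\le\omega\tau n$.

Let $T$ be the state $t$ steps before $V'$, coupled so that $T-V'-V-Z-X$. With one fresh $G$, put $A=V+\sqrt\tau G$ and $A'=V'+\sqrt\tau G$. Since $I(T;A')\ge a_{t+1}$,

$$I(T;V')-I(T;A')\le\omega\tau n. \tag{14}$$

We transfer this bound to $V$. Apply (11) to $A$, which is $Z$ plus Gaussian noise of variance $\sigma^2+\tau$. With (13), it gives

$$h(A')-h(A)\le2\omega\tau n/\sigma. \tag{15}$$

Fact 6 gives $h(A)-h(V)\le\tau n/(2\sigma^2)$. Combining this with (13)–(15),

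$$h(A'|T)-h(V'|T)=h(A')-h(V')+I(T;V')-I(T;A')\le\frac{7\tau n}{2\sigma^2}.$$

By concavity in Fact 6, $J(A'|T)\le7n/\sigma^2$. Applying (11) to $A'$, conditionally on $T$, now gives

$$h(A|T)-h(A'|T)\le\sqrt7\,\omega\tau n/\sigma+\omega^2\tau n/2\le4\omega\tau n/\sigma. \tag{16}$$

From (14)–(16) and $I(T;V)\le I(T;V')$, we obtain $I(T;V|A)\le7\omega\tau n/\sigma$.

Since $T-V-(A,X)$, we have $I(T;V|A,X)\le I(T;V|A)$. Given $X$, the law of $V$ is a product of Gaussian mixtures from a fixed finite list. Fact 5 therefore supplies $c_\sigma>0$, independent of $n$, $\mu$ and $\omega$, with $I(T;A|X)\le I(T;V|X)/(1+c_\sigma\tau)$. Using $I(T;V|X)=I(T;A|X)+I(T;V|A,X)$, we conclude that

$$I(T;Z|X)\le I(T;V|X)\le n\omega',\qquad\omega'=7\omega(1+1/c_\sigma)/\sigma.$$

By Fact 1, applied given $(T,X)$, we can couple $Z$ with a vector $\tilde Z$ whose law given $(T,X)$ is $W_+^n(\cdot|X)$, so that they differ in an expected fraction at most $\sqrt{\omega'/2}$ of the coordinates. Fano's inequality and (10) give

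$$I(T;Z)\le I(T;\tilde Z)+H(Z|\tilde Z)\le\theta I(T;X)+n\phi\big(\sqrt{\omega'/2}\big).$$

Since $I(T;X)\le I(T;Z)$, it follows that $I(T;Z)\le n\phi(\sqrt{\omega'/2})/\alpha$.

First choose $\sigma$ with $64\sigma^2\le\eta/2$. Then, by (12), a sufficiently small $\omega$ ensures

$$\mathbb E\,\bar d(P_{Z|T},P)\le\eta/2. \tag{17}$$

### D. Polynomial Description

By (13), the posterior $\nu_a$ of $V'$ given $A'=a$ is $1/(2\tau)$-strongly log-concave. Let $\Phi_a=\nabla\Psi_a$ be the map of Fact 4. Since $\nabla\log(d\nu_{a'}/d\nu_a)=(a'-a)/\tau$, the same fact gives $w:=\mathsf W_2(\nu_a,\nu_{a'})\le2|a-a'|$. Moreover,

$$\|\Phi_a(G)-\Phi_{a'}(G)\|\le w+2(w\sqrt n)^{1/2}. \tag{18}$$

This is a known stability argument [22], which we recall. Take $B\sim\nu_{a'}$ with $\|B-\Phi_a(G)\|=w$. The maximal value of $\mathbb E\langle G,\cdot\rangle$ over couplings is $\sqrt n$-Lipschitz in $\mathsf W_2$, so $\mathbb E\langle G,\Phi_{a'}(G)-B\rangle\le2w\sqrt n$. As $\Phi_{a'}$ is 1-Lipschitz, the convex conjugate $\Psi^*_{a'}$ satisfies

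$$\Psi_{a'}(g)+\Psi_{a'}^*(b)-\langle g,b\rangle\ge\tfrac12|b-\Phi_{a'}(g)|^2.$$

Taking expectations gives $\|B-\Phi_{a'}(G)\|^2\le4w\sqrt n$, which proves (18).

One step of the chain is $v\mapsto\Phi_{v+\sqrt\tau g'}(g'')$, with independent Gaussians $g',g''$. Thus, given $T=u$, we can write $V'=H_u(g)$ for a standard Gaussian $g\in\mathbb R^{2tn}$.

Run the chain from $u$ twice, using Gaussian inputs of correlation $1-1/d$. Put $\varepsilon=\sqrt{2/d}$, and let $e_i\sqrt n$ be the $L^2$ distance after $i$ steps. Then $e_0=0$, and (18) gives

$$e_{i+1}\le\varepsilon+2(e_i+\varepsilon)+2\sqrt{2(e_i+\varepsilon)}.$$

Since $t$ is bounded, some $d$ independent of $n$, $\mu$ and $u$ gives $e_t\le\sigma$.

Clip the coordinates of $H_u$ to $[1,|\mathcal Z|]$, and let $H_u^{(j)}$ be the degree-$j$ Hermite part of the result. Clipping does not increase distances, so

$$\sum_{j>d}\|H_u^{(j)}\|^2\le2\sum_j\big(1-(1-1/d)^j\big)\|H_u^{(j)}\|^2\le\sigma^2n.$$

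The part of degree at most $d$ has at most $M=n(2tn+1)^d$ orthonormal coefficients, each bounded by $|\mathcal Z|$. Rounding them to multiples of $1/M$ costs at most $1\le\sigma\sqrt n$ in $L^2$ for large $n$. It yields a polynomial $\hat H_u$ from a fixed list of size $\exp(n^{O(1)})$.

The errors from adding noise, regularizing, truncating and rounding are each at most $\sigma\sqrt n$. Hence $\|Z-\hat H_T(g)\|\le4\sigma\sqrt n$.

Let $\hat P_u$ be the law of the point of $\mathcal Z^n$ nearest to $\hat H_u(g)$. A wrong coordinate requires an error of at least $\frac12$, so $\mathbb E\,\bar d(P_{Z|T},\hat P_T)\le64\sigma^2\le\eta/2$. Together with (17), this shows that $\bar d(P,\hat P_u)\le\eta$ for some $u$. □

## Appendix D: Proof of Lemma 4

We bound the number of large singular values of $\Gamma^n$. The passage from many singular values to one localized function follows the trace argument of Arora, Barak and Steurer [23].

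Let $\rho=\mu W^n$. Obtain $\bar\rho$ from $\rho$ by replacing each symbol independently, with probability $\beta\le\frac12$, by a uniform symbol. Put $\Lambda=\log(|\mathcal Y|/\beta)$. Then $\bar\rho\ge e^{-2\beta n}\rho$ and $\bar\rho\ge e^{-\Lambda n}$, and $\log\bar\rho$ is $\Lambda$-Lipschitz in Hamming distance.

Let $r=\rho+\bar\rho$, and define

$$\mathsf A:L^2(P)\to L^2(r),\qquad\mathsf Af=\frac{(fP)\Gamma^n}r,\qquad\mathsf B=\mathsf A^*\mathsf A.$$

Since $r\ge\rho$, both $\mathsf A$ and $\mathsf A^*$ are positive contractions in $L^1$ and in $L^2$. Fix an integer $k\ge2$, and put $\kappa=\Lambda/(k-1)$ and $c=\zeta/(32k)$. Let $L$ be the number of eigenvalues of $\mathsf B$ that are at least $e^{-4cn}$. We show that $L\le e^{\zeta n/2}$ for suitable $\beta$ and $k$. We may assume that $L\ge e^{\zeta n/4}$.

### A. A Localized Function

Let $f_z=1_{\{z\}}/P(z)$. Since $\mathrm{tr}\,\mathsf B^{2k}=\sum_zP(z)\|\mathsf B^kf_z\|_2^2$, some $z$ has $\|\mathsf B^kf_z\|_2^2\ge Le^{-\zeta n/4}\ge1$. Also, $\|\mathsf Bf_z\|_2^2\le\|\mathsf Af_z\|_2^2\le e^{\Lambda n}$. Hence some $f=\mathsf B^jf_z$, with $1\le j<k$, satisfies $\|f\|_2^2\le e^{\kappa n}\|\mathsf Bf\|_2^2$.

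With $g=\mathsf Af$ and $N=\|g\|_2^2$, we obtain

$$N\ge Le^{-\zeta n/4},\qquad\|f\|_2^2\le e^{\kappa n}N,\qquad\|g\|_{L^1(r)}\le1. \tag{19}$$

Let $P_{XZY}$ be the joint law induced by $\mu$, and define the probability distribution $\pi=f(z)g(y)P_{XZY}/N$. Its $Y$-marginal is $g^2r/N$. Put

$$D_0=D(\pi\|P_{XZY}),\qquad D_Z=D(\pi_Z\|P),\qquad D_Y=\mathbb E_\pi\log(\pi_Y/r).$$

Direct calculation and the variational formula for divergence give

$$\begin{aligned}D_0&=\mathbb E_\pi\log f+\mathbb E_\pi\log g-\log N,\\D_Y&=2\mathbb E_\pi\log g-\log N,\\D_Z&\ge2\mathbb E_\pi\log f-\log\|f\|_2^2.\end{aligned}$$

Thus $2D_0\le D_Y+D_Z+\kappa n$. We also have $D_Z\le D_0$ and $D_Y\le D(\pi_Y\|\rho)\le D_0$. Finally, $\mathbb E_\pi[1/g]\le1/N$, so Jensen's inequality gives $\mathbb E_\pi\log g\ge\log N$. Therefore

$$D_0-D_Z\le\kappa n,\qquad D_0-D_Y\le\kappa n,\qquad D_Y\ge\log N. \tag{20}$$

### B. The Tilted Law Nearly Follows the Channel

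Define the following conditional divergences, averaged under $\pi$:

$$a_j=D(\pi_{F_j|X,Y}\|\mathrm{Bern}(\alpha)),\qquad b_j=D(\pi_{Y_j|X,Z,Y^{j-1}}\|\Gamma(\cdot|Z_j)).$$

The chain rule and (20) give $\sum_ja_j\le D_0-D(\pi_Y\|\rho)\le\kappa n$ and $\sum_jb_j\le D_0-D_Z\le\kappa n$.

Draw $Y'_j$ afresh from $W(\cdot|X_j)$. On the event $F_j=1$ we have $\Gamma(\cdot|Z_j)=W(\cdot|X_j)$. By Pinsker's inequality, the laws of $(X,Y^{j-1},Y_j)$ and $(X,Y^{j-1},Y'_j)$, restricted to this event, differ by at most $\sqrt{2b_j}$ in $\ell_1$. Each restricted law is within $\sqrt{2a_j}$ of $\alpha$ times its unrestricted version. So the unrestricted laws differ by at most $(2\sqrt{2a_j}+\sqrt{2b_j})/\alpha$.

Coupling the coordinates successively, given $X$, now shows that

$$\bar d(\pi_Y,\pi_XW^n)\le\chi:=3\sqrt\kappa/\alpha.$$

Use Fano's inequality and the properties of $\bar\rho$, followed by (10) and (20):

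$$\begin{aligned}D_Y\le D(\pi_Y\|\bar\rho)&\le D(\pi_XW^n\|\rho)+n\big(2\beta+\phi(\chi)+\Lambda\chi\big)\\&\le\theta D_Y+n\big(\kappa+2\beta+\phi(\chi)+\Lambda\chi\big).\end{aligned}$$

Choose $\beta$ small and then $k$ large, so that $\chi\le\frac12$ and the last bracket is at most $\alpha\zeta/4$. These choices do not depend on $n$ or $\mu$. Then $\log N\le D_Y\le\zeta n/4$, and (19) gives $L\le e^{\zeta n/2}$.

### C. The Cover

Any $0\le f\le1$ has $\|f\|_2\le1$. Project it onto the top $L$ eigenvectors of $\mathsf B$, and replace the projection by a point of an $e^{-2cn}$-net of the unit ball. Such a net has at most $(3e^{2cn})^L\le\exp(e^{\zeta n})$ points.

These two operations change $\mathsf Af$ by at most $2e^{-2cn}$ in $L^2(r)$. Since $r$ has mass 2, they change $(fP)\Gamma^n$ by at most $2\sqrt2e^{-2cn}\le e^{-cn}$ in $\ell_1$. □

## Appendix E: Proofs of Lemma 2 and Theorem 3

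### A. Proof of Lemma 2

Assign to each interval a proportional share $n'$ of $n$ channel uses. For that interval, draw a pool of $\lceil e^{n'r(t)}\rceil$ codewords from $P_t^{n'}$, as in [3], and let the input be uniform on the pool.

For each $k$, split the pool into subcodes of rate just below $\min\{r(t),I(P_t,W_k)\}$, if this minimum is positive. By random coding, some pool allows every such receiver to decode with vanishing average error when told its subcode. By Fano's inequality, the mutual information for receiver $k$ on this interval is at least $n'\min\{r(t),I(P_t,W_k)\}-o(n)$.

Use independent inputs on different intervals, and let $U_k$ consist of the inputs on $A_k$. Then $I(U_k;Y_k^n)\ge nR_k-o(n)$, and (5) gives

$$\mathrm{TC}(U_{\mathcal S})\le n\Big(\sum_{k\in\mathcal S}\int_{A_k}r-\int_{\bigcup_{k\in\mathcal S}A_k}r\Big)+o(n)\le n\sum_{k\in\mathcal S}R_k+o(n).$$

Theorem 2 applies. □

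### B. Proof of Theorem 3

Take variables satisfying (4), and a nonempty $\mathcal S\subseteq\mathcal K\setminus\{j\}$. The total correlation of $U_{\mathcal S}$ given $Y_j^n$ is nonnegative, so

$$\mathrm{TC}(U_{\mathcal S})\ge\sum_{k\in\mathcal S}I(U_k;Y_j^n)-I(X^n;Y_j^n).$$

Substitute $I(U_k;Y_j^n)=I(X^n;Y_j^n)-I(X^n;Y_j^n|U_k)$ and use (4). This yields

$$(|\mathcal S|-1)\,n(R_j-\delta)\le\sum_{k\in\mathcal S}\big[I(U_k;Y_k^n)+I(X^n;Y_j^n|U_k)\big]+n\delta. \tag{21}$$

Let $T$ be an independent uniform time index, let $X=X_T$ and $Y_l=Y_{l,T}$, and put $U_{kj}=(U_k,Y_k^{T-1},Y^n_{j,T+1},T)$. Conditioning and the Csiszár sum identity [24] give

$$\begin{aligned}H(Y_k^n|U_k)&\ge nH(Y_k|U_{kj}),\\H(Y_j^n|U_k)-H(Y_k^n|U_k)&=n\big[H(Y_j|U_{kj})-H(Y_k|U_{kj})\big].\end{aligned}$$

Since $H(Y_k^n)\le nH(Y_k)$, it follows that $I(U_k;Y_k^n)\le nI(U_{kj};Y_k)$. It also follows that the $k$th term in (21) is at most $n[I(U_{kj};Y_k)+I(X;Y_j|U_{kj})]$.

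The support lemma [24] reduces each $U_{kj}$ to $|\mathcal X|+1$ values while preserving $P_X$ and these two informations. Let $\delta\to0$ along a subsequence on which the distributions converge. Taking $\mathcal S$ to be the set of positive terms in (6) completes the proof. □
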